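\documentclass[aps,amsfonts,amsmath,amssymb,prd,preprint,nofootinbib]{revtex4-1}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Trace anomaly and the absence of stable oscillating universes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

It has been suggested that an oscillating universe can be protected from quantum decay by fine-tuning its radiation content. We show that this possibility disappears when both terms of the trace anomaly are retained, with the non-tachyonic sign of the $R^2$ term. The Wheeler-DeWitt equation then has no nonzero solution whose probability flux vanishes both at zero and at infinite size. The proof makes no use of the WKB approximation and allows no exceptional parameter values. It applies to any spatial curvature, Casimir energy and amount of radiation, and in the presence of any finite number of massive field modes. We also show that no time-dependent state can stay bounded in both size and curvature.

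\end{abstract}

\maketitle

\section{Introduction}

A universe that oscillates forever would need no beginning, and it could serve as the initial state of the emergent scenario \cite{Mulryne}. Classical models of this kind are easy to construct. The best known is the simple harmonic universe (SHU) \cite{Graham1}, a closed FRW model with a negative cosmological constant and a network of domain walls. Adding a Casimir term, one obtains the evolution equation
\beq
\frac{\dot a^2+k}{a^2}=\frac13\rho(a),\qquad
\rho(a)=\Lambda+\frac{\sigma}{a}-\frac{C}{a^4},
\label{SHU}
\eeq
in units where $8\pi G=1$. For suitable parameters the scale factor $a$ oscillates between two turning points, both in a spherical $(k=1)$ and in a flat toroidal $(k=0)$ universe.

The difficulty is quantum mechanical. The SHU can tunnel to $a=0$ \cite{Dabrowski,MV1}, and the rate of this process was calculated in Ref.~\cite{MV3}. Graham {\it et al} \cite{Graham2} proposed that a negative Casimir energy could close this channel. Mithani and Vilenkin \cite{MV} replied that the Wheeler-DeWitt (WDW) equation does not generally admit a solution satisfying both
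\beq
\psi(a\to0)=0 \quad {\rm and} \quad \psi(a\to\infty)=0 .
\label{bc}
\eeq
They also found exceptions. Radiation shifts the constant $C$, and for special amounts of it both conditions hold. These solutions were obtained with the trace anomaly neglected. The anomaly was then partly restored in a Euclidean analysis, which suggested that the special states may survive. The WDW equation with the anomaly was not solved.

Later work found further obstacles. Damour and Vilenkin \cite{DV} added a massive scalar field and showed, for WKB wave functions Gaussian in the field modes, that the matching conditions for a stationary state generally fail. The first of the conditions (\ref{bc}), due to DeWitt \cite{DeWitt}, was shown to conflict with the suppression of tensor perturbations in Einstein gravity \cite{Matsui}. A model with an outer barrier of finite width, which decays into expansion, was recently studied in Ref.~\cite{Labrana}. None of these analyses includes the anomaly, and none gives an exact statement about the states proposed in Ref.~\cite{MV}.

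Here we shall prove such a statement. The anomaly contributes two terms to the evolution equation, with coefficients $\alpha$ and $\beta$. The first was set to zero in Ref.~\cite{MV} for simplicity. Keeping it turns out to make the problem tractable, because the Hamiltonian becomes polynomial in the momenta. We shall see that for all $\alpha,\beta>0$, however small, the conditions (\ref{bc}), imposed on the probability flux, imply $\psi\equiv0$. The obstacle is a channel of runaway expansion, which is absent in Eq.~(\ref{SHU}) and which no adjustment of $\rho(a)$ can close.

\section{Energy-momentum tensor}

For free massless conformal fields in a FRW universe, the renormalized energy-momentum tensor is \cite{Birrell,MV}
\beq
\langle T_{\mu\nu}\rangle=\alpha\,{}^{(1)}H_{\mu\nu}+\beta\,{}^{(3)}H_{\mu\nu}+T^{(C)}_{\mu\nu}+T^{(s)}_{\mu\nu}.
\eeq
The first two terms give the trace anomaly. The coefficient $\beta$ is positive and proportional to the number of fields. The coefficient $\alpha$ depends on the $R^2$ term in the action, and it gives rise to a scalar mode whose squared mass in flat space is $1/6\alpha$. The last two terms are the topological Casimir energy and the radiation. Both scale as $a^{-4}$, and we include them in $\rho(a)$.

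With the notation $H=\dot a/a$, $X=H^2+k/a^2$ and $m=18\alpha$, the Friedmann equation is \cite{Starobinsky,V85}
\beq
3X-3\beta X^2+m\left(2H\ddot H+6H^2\dot H-\dot H^2-\frac{2kH^2}{a^2}+\frac{k^2}{a^4}\right)=\rho(a).
\label{Friedmann}
\eeq
The space is compact, with volume $V=\Omega a^3$, and $k$ can have either sign or vanish. We shall assume only that $\rho(a)$ is real analytic for $a>0$ and that
\beq
|\rho(a)|\le {\rm const}\,(1+a^{-8}).
\label{rho}
\eeq
This allows any finite mixture of components with $-1\le w\le5/3$, with energy densities of either sign.

The new terms do not destroy the classical oscillations. Take the toroidal model (\ref{SHU}) with $\Lambda<0<\sigma$. For $C=27\sigma^4/256|\Lambda|^3$ it has a static solution at $a=3\sigma/4|\Lambda|$, and small perturbations of this solution have frequencies $\nu$ given by
\beq
m\nu^4-3\nu^2+2|\Lambda|=0 .
\eeq
For $0<16\alpha|\Lambda|<1$ there are two distinct real frequencies, and the lower one tends to that of Eq.~(\ref{SHU}) as $\alpha\to0$. If their ratio is not an integer, Lyapunov's center theorem \cite{Meyer} gives a family of periodic solutions with the lower frequency. (The theorem is applied in conformal time, where $C$ plays the role of energy.) For $\alpha<0$ one root $\nu^2$ is negative, and the static universe is unstable already at the classical level. From now on we take
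\beq
\alpha>0,\qquad \beta>0 .
\eeq

Eq.~(\ref{Friedmann}) also has solutions of a very different kind. At large $H$ it is dominated by the two anomaly terms, and these balance for
\beq
H\propto a^{s_\pm},\qquad s_\pm=-1\pm\sqrt{1+\beta/m}.
\label{runaway}
\eeq
The branch with $s_-<-2$ emerges from a singularity at $a=0$. The branch with $s_+>0$ reaches infinite size and infinite curvature in a finite time. A negative $\Lambda$ does not stop it. The question is whether a quantum state can avoid both branches.

\section{The Wheeler-DeWitt equation}

The Lagrangian for Eq.~(\ref{Friedmann}) can be written as ${\cal L}=V(m\dot H^2-U)$, where
\beq
U=-\beta H^4+b(a)H^2+r(a),
\eeq
\beq
b=3-\frac{(6\beta+2m)k}{a^2},\qquad r=\rho-\frac{3k}{a^2}+\frac{(3\beta-m)k^2}{a^4}.
\eeq
Since it contains $\ddot a$, the configuration variables are $a$ and $H$, and the Hamiltonian is
\beq
{\cal H}=aHp_a+\frac{p_H^2}{4mV}+VU .
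\label{H}
\eeq
Hamilton's equations give $p_H=2mV\dot H$ and $ap_a=-\dot p_H-V\partial_HU$. On substituting these, the constraint ${\cal H}=0$ becomes Eq.~(\ref{Friedmann}).

We also allow $d\ge0$ modes $q_j$ of additional fields, with the Hamiltonian
\beq
{\cal H}_q=\frac12\sum_{j=1}^d\left[A_j(a)p_j^2+B_j(a)q_j^2\right],
\eeq
where $A_j>0$ and $B_j\ge0$ are real analytic. This covers scalar fields of any mass, coupled conformally or minimally. For example, a conformal mode of mass $\mu$ on the sphere has $A=1/a$ and $B=(n^2+\mu^2a^2)/a$. Zero-point subtractions can be absorbed in $\rho(a)$. The WDW equation for $\psi(a,H,q)$ is then
\beq
iHa\frac{\partial\psi}{\partial a}=\left[-\frac{1}{4mV}\frac{\partial^2}{\partial H^2}+VU+{\cal H}_q\right]\psi .
\label{WDW}
\eeq
Equations of this Schr\"odinger type are familiar in curvature-squared cosmology \cite{Horowitz,Sanyal}; the anomaly-driven model was quantized, in other variables, in Ref.~\cite{V85}. By a solution we shall mean a locally square integrable function satisfying (\ref{WDW}) in the sense of distributions.

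Eq.~(\ref{WDW}) implies a conservation law,
\beq
a\frac{\partial}{\partial a}\int H|\psi|^2dq+\frac{\partial}{\partial H}\int\frac{{\rm Im}(\psi^*\partial_H\psi)}{2mV}\,dq=0 .
\eeq
In the one-dimensional model the current of a stationary state vanishes, and Ref.~\cite{MV} had to use $|\psi|^2$ instead. Here expanding and contracting universes occupy different halves of superspace, so their currents do not cancel. The flux through a given size $a$ is the density $|\psi|^2$ times the velocity $H=d\ln a/dt$.\footnote{A different ordering of $a$ and $p_a$ in (\ref{H}) multiplies $\psi$ by a power of $a$ and leaves the conserved flux unchanged.}

A universe that neither comes out of the singularity nor escapes to infinite size must have no flux at $a\to0$ and at $a\to\infty$. This is how we shall understand the conditions (\ref{bc}). In fact, we need them only for rapidly expanding universes. Let $h>0$ be an arbitrarily large constant, and define
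\beq
F(a)=\int_{H_*(a)}^\infty dH\int dq\,H|\psi|^2,\qquad H_*(a)=h\,(1+a^{-3})^{2/3}.
\label{F}
\eeq
Both branches (\ref{runaway}) lie asymptotically in the region $H>H_*(a)$.\footnote{The factor $H$ in (\ref{F}) is essential. Without it the integral would be at most $F/H_*$, and would vanish at $a\to0$ even for a steady stream of universes leaving the singularity.} Our main result is the following.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\alpha,\beta>0$, let $\rho(a)$ be real analytic and satisfy (\ref{rho}), and let $\psi$ be a solution of Eq.~(\ref{WDW}). Suppose that for some $h>0$}
\beq
\int_0^\infty\frac{F(a)\,a^2da}{(1+a^3)^2}<\infty,\qquad
\liminf_{a\to0}F(a)=\liminf_{a\to\infty}F(a)=0 ,
\label{hyp}
\eeq
{\it where sets of measure zero are disregarded in the limits. Then $\psi\equiv0$.}
\medskip

The conditions (\ref{hyp}) hold if $F$ is locally integrable and tends to zero at both ends, no matter how slowly. Thus, once the DeWitt condition is imposed at $a=0$, the flux cannot vanish at $a\to\infty$. They also hold if
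\beq
\int\frac{da}{a}\,dH\,dq\;|H|\,|\psi|^2<\infty ,
\label{meanH}
\eeq
since then $\int F\,da/a<\infty$. So there is no normalizable solution with a finite mean value of $|H|$.

The amount of radiation enters only through $\rho(a)$, so tuning it cannot help. Neither can a superposition of states with different amounts, a possibility left open in Ref.~\cite{MV}. If the radiation is quantized, each component with a definite $C$ satisfies Eq.~(\ref{WDW}) and carries a flux no greater than the total. Each component therefore vanishes.

\section{Absence of stable states}

We now prove Theorem 1. We first map the region $H>0$ onto an inverted oscillator. We then show that the conditions (\ref{hyp}) force $\psi$ to fall off at large $H$, and that a solution which falls off must vanish there exactly. Finally we extend this conclusion to all $H$.

The main tools are adaptations of known methods: a bounded function of the dilation generator, as used by Soffer \cite{Soffer}, and a differential inequality of the kind introduced by Kato \cite{Kato} to exclude positive-energy bound states. There are related uniqueness theorems for Schr\"odinger waves that vanish on a half-space at two times (see \cite{EKPV} for a review). In our problem the potential is unbounded and becomes singular at both ends of the time interval, so we give a direct argument.

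\subsection{Reduction to an inverted oscillator}

For $H>0$ we introduce
\beq
T=-a^{-3},\qquad x=\kappa H^{3/2},\qquad \kappa^2=16m\Omega/3 .
\eeq
Using $H^{-1}\partial_H^2=(9\kappa^2/4)[\partial_x^2+(3x)^{-1}\partial_x]$ and setting $\psi=x^{-1/6}\psi_1$, we find
\beq
i\partial_T\psi_1=\left[-\partial_x^2-\frac{5}{36x^2}+\frac{a^3}{3H}\left(VU+{\cal H}_q\right)\right]\psi_1 .
\eeq
Next we apply a projective transformation of the free Schr\"odinger equation \cite{Niederer},
\beq
\tau=\frac{1}{1-T}=\frac{a^3}{1+a^3},\qquad y=\tau x,\qquad
\psi_1=\tau^{1/2}e^{-i\tau x^2/4}\,\phi(\tau,y,q),
\eeq
under which $(i\partial_T+\partial_x^2)\psi_1=\tau^{5/2}e^{-i\tau x^2/4}(i\partial_\tau+\partial_y^2)\phi$. The result is
\beq
i\partial_\tau\phi=K\phi,\qquad K=-\partial_y^2+W(\tau,y)+y^{-2/3}M(\tau),\qquad 0<\tau<1 .
\label{Sch}
\eeq
Here $M=\frac13\kappa^{2/3}\tau^{-4/3}a^3{\cal H}_q$ is a nonnegative operator acting only on $q$, and
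\beq
W=\omega^2(\tau)\left[-y^2+c_1y^{2/3}+c_2y^{-2/3}+c_3y^{-2}\right],
\label{W}
\eeq
\beq
\omega^2=\frac{\beta}{16m\tau^2(1-\tau)^2},\quad
c_1=\frac{(\kappa\tau)^{4/3}b}{\beta},\quad
c_2=\frac{(\kappa\tau)^{8/3}r}{\beta},\quad
c_3=-\frac{5}{36\omega^2}.
\eeq

The purpose of the last transformation is that $\tau\le\min(1,a^3)$, so by (\ref{rho}) all three coefficients $c_i(\tau)$ are bounded on $0<\tau<1$. (It is enough that $\omega^2\ge\beta/m$ for $c_3$.) Hence the anomaly term $-\omega^2y^2$ dominates the potential at large $y$, uniformly in $\tau$. In particular, for all sufficiently large $y$,
\beq
-\partial_yW\ge\omega^2y .
\label{force}
\eeq

The region $H>H_*(a)$ is mapped to $y>R_0\equiv\kappa h^{3/2}$, and
\beq
F=\frac23\kappa^{-4/3}\int_{R_0}^\infty dy\int dq\,|\phi|^2 .
\eeq
The conditions (\ref{hyp}) therefore say that $\phi$ is square integrable over $0<\tau<1$, $y>R_0$, and that its norm at fixed $\tau$ tends to zero along sequences $\tau\to0$ and $\tau\to1$.

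\subsection{Regularization}

We have not assumed that $\phi$ is smooth, so we need to approximate it. Let $\theta$ be a smooth function of compact support, equal to 1 near the origin, and let $\varrho_\delta\ge0$ be a standard mollifier of width $\delta<1$. Define
\beq
J_\delta\phi=\theta(\delta y)\,(\varrho_\delta*\phi),
\eeq
with the convolution taken in $y$. We work at $y>R_0+1$ and on a closed interval $I$ of $\tau$ inside $(0,1)$. Then
\beq
[\partial_y^2,J_\delta]\phi=2\delta\,\theta'(\delta y)\,\partial_y(\varrho_\delta*\phi)+\delta^2\theta''(\delta y)\,(\varrho_\delta*\phi).
\eeq
The $L^1$ norm of $\delta\,\partial_y\varrho_\delta$ is independent of $\delta$. Both terms are thus bounded by a constant times the norm of $\phi$ in a region $y\gtrsim1/\delta$, which tends to zero. Also, $|\partial_yW|\le{\rm const}\cdot y$ on $I$, so
\beq
|[W,J_\delta]\phi|\le{\rm const}\cdot\delta y\,|\theta(\delta y)|\,(\varrho_\delta*|\phi|).
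\eeq
The factor $\delta y\,\theta(\delta y)$ is bounded and tends to zero pointwise, so this term also tends to zero in $L^2$.

The same two estimates apply to the analogous operator $J'_\epsilon$ acting on $q$, and give $[M,J'_\epsilon]\phi\to0$ as $\epsilon\to0$. At fixed $\epsilon$ the function $MJ'_\epsilon\phi$ is square integrable, so $[y^{-2/3}M,J_\delta]J'_\epsilon\phi=O(\delta)$. Taking $\delta$ small enough for each $\epsilon$, we obtain a sequence $\phi_\ell=J_\delta J'_\epsilon\phi$ such that
\beq
\phi_\ell\to\phi,\qquad \Delta_\ell\equiv(i\partial_\tau-K)\phi_\ell\to0
\label{approx}
\eeq
in $L^2$ on the region considered. The $\phi_\ell$ are smooth in $y$ and $q$, vanish for large $y$ or $|q|$, and are absolutely continuous in $\tau$. For almost every $\tau$, $\phi_\ell(\tau)\to\phi(\tau)$ in norm. Wherever $\partial_y\phi$ is locally square integrable, $\partial_y\phi_\ell\to\partial_y\phi$ as well.

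\subsection{A bound at large expansion rates}

We shall show that, for sufficiently large $R$,
\beq
\int_0^1d\tau\int_{2R}^\infty dy\int dq\left(|\partial_y\phi|^2+\omega^2y^2|\phi|^2\right)<\infty .
\label{bound}
\eeq
The idea is that the dilation generator
\beq
D=-i\left(y\partial_y+\tfrac12\right)
\eeq
increases with time in a repulsive potential, at a rate comparable to the integrand of (\ref{bound}). Our assumptions do not control $D$ itself, so we use the bounded function
\beq
f(\xi)=L\arctan(\xi/L),\qquad L\ge2 ,
\eeq
and let $L\to\infty$ at the end.

The operator $D$ is self-adjoint on $L^2(0,\infty)$. It is unitarily equivalent, through multiplication by $y^{1/2}$, to $-i\partial/\partial\ln y$. Since $f$ is bounded and analytic in the strip $|{\rm Im}\,\xi|\le1$, a shift of the Fourier contour gives
\beq
y^\gamma f(D)y^{-\gamma}=f(D+i\gamma),\qquad |\gamma|\le1 .
\label{shift}
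\eeq
The imaginary part
\beq
I_\gamma(\xi)\equiv{\rm Im}f(\xi+i\gamma)=\frac L4\ln\frac{\xi^2+(L+\gamma)^2}{\xi^2+(L-\gamma)^2}
\eeq
is odd in $\gamma$. From $(v-u)/v\le\ln(v/u)\le(v-u)/u$ we get, for $0<\gamma\le1$,
\beq
\frac{4\gamma/9}{1+\xi^2/L^2}\le I_\gamma(\xi)\le\frac{4\gamma}{1+\xi^2/L^2}.
\label{Ibound}
\eeq

This suggests the norm
\beq
\|z\|_L=\|(1+iD/L)^{-1}z\|=\sup_{v}\frac{|\langle v,z\rangle|}{\|(1-iD/L)v\|},
\eeq
where the supremum is over smooth $v$ of compact support, and inner products include the integration over $q$. The second form defines $\|z\|_L$ for any distribution. It shows that $\|z\|_L$ is lower semicontinuous in $z$, and that it increases to the ordinary norm $\|z\|$, finite or not, as $L\to\infty$. For a function $\varphi(y)$, the identity
\beq
(1+iD/L)^{-1}\varphi\,(1+iD/L)=\varphi-L^{-1}(1+iD/L)^{-1}y\varphi'
\eeq
gives
\beq
\|\varphi z\|_L\le\left(\sup|\varphi|+\sup|y\varphi'|\right)\|z\|_L .
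\label{mult}
\eeq

Now take $R>2R_0+2$. Choose a smooth nondecreasing function $\chi(y)$, equal to 0 for $y\le R$ and to 1 for $y\ge2R$, such that $\sqrt{\chi\chi'}$ is smooth. Our observable is
\beq
O=\chi f(D)\chi,\qquad \|O\|\le\pi L/2 .
\eeq
For a function $u$ obeying $i\partial_\tau u=Ku$, the rate of change of $\langle u,Ou\rangle$ is $-2\,{\rm Im}\langle Ku,Ou\rangle$. We estimate this expression for any smooth $u$ of compact support, one term of $K$ at a time. We write $w=\chi u$.

Consider first a power $y^{2\gamma}$ in the potential. By (\ref{shift}), its contribution is
\beq
-2\,{\rm Im}\langle y^{2\gamma}w,f(D)w\rangle=-2\langle y^\gamma w,I_\gamma(D)\,y^\gamma w\rangle .
\label{power}
\eeq
The term $-\omega^2y^2$ therefore contributes at least $\frac89\omega^2\|yw\|_L^2$. The other terms in (\ref{W}) have $\gamma=1/3,-1/3,-1$, and each contributes at most $8\omega^2|c_i|\,\|y^\gamma w\|_L^2$ in magnitude. Let $\zeta$ be a fixed smooth function, equal to 0 on $(0,1/2]$ and to 1 on $[1,\infty)$. Since $w$ is supported in $y\ge R$, we have $y^\gamma w=\varphi\,yw$ with $\varphi=y^{\gamma-1}\zeta(y/R)$. Then (\ref{mult}) gives
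\beq
\|y^\gamma w\|_L\le{\rm const}\cdot R^{-2/3}\|yw\|_L ,
\eeq
with a constant independent of $L$ and $R$. We fix $R$ so large that the total contribution of $W$ is at least $\frac12\omega^2\|yw\|_L^2$, and that (\ref{force}) holds for $y>R$.

The matter term $y^{-2/3}M$ contributes $2\langle z,MI_{1/3}(D)z\rangle$, with $z=y^{-1/3}w$. This is nonnegative, because $M\ge0$ commutes with $D$.

For the kinetic term, we set $p=-i\partial_y$ and $\eta=\chi'/y$, and use
\beq
\chi p^2u=p^2w+i(\eta D+D\eta)u .
\eeq
Since $p=y^{-1}(D+i/2)$, Eq.~(\ref{shift}) implies $pf(D)=f(D-i)p$. The contribution of $p^2$ is then
\beq
2\langle pw,I_1(D)\,pw\rangle+2\,{\rm Re}\langle(\eta D+D\eta)u,f(D)\chi u\rangle .
\label{kin}
\eeq
The first term is at least $\frac89\|\partial_yw\|_L^2$. We compare the second with
\beq
4\left\langle\sqrt{\chi\eta}\,u,\;Df(D)\sqrt{\chi\eta}\,u\right\rangle\ge0 .
\label{pos}
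\eeq

For this comparison we use the Weyl calculus in the variable $\ln y$ (Ref.~\cite{Hormander3}, Secs.~18.1 and 18.5). A symbol has order $n$ if its $j$-th derivatives in $\xi$, and all their derivatives in $\ln y$, are $O((1+|\xi|)^{n-j})$. The product of operators of orders $n$ and $n'$ has as its symbol the product of the symbols, plus $1/2i$ times their Poisson bracket, plus a remainder of order $n+n'-2$. Operators of order zero are bounded. All these bounds depend only on finitely many of the constants in the symbol estimates.

In our case $|f^{(j)}(\xi)|\le{\rm const}_j\,(1+|\xi|)^{1-j}$, with constants independent of $L$. The second term of (\ref{kin}) and the expression (\ref{pos}) are both real parts of products of operators with real symbols, of total order two. In both, the product of the symbols is $4\chi\eta\,\xi f(\xi)$, and the Poisson brackets are imaginary and drop out. Their difference is thus of order zero, and is bounded by $c\|u\|^2$ with $c$ independent of $L$.

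Collecting the terms, we have
\beq
-2\,{\rm Im}\langle Ku,Ou\rangle\ge\frac12\left(\|\partial_y(\chi u)\|_L^2+\omega^2\|y\chi u\|_L^2\right)-c\|u\|^2 ,
\label{comm}
\eeq
with $c$ independent of $L$ and $\tau$.

We apply this to $u=\zeta(y/R)\phi_\ell$, which coincides with $\phi_\ell$ on the support of $\chi$, and integrate from $\tau_1$ to $\tau_2$. The error $\Delta_\ell$ adds a term bounded by $\pi L\int\|\phi_\ell\|\|\Delta_\ell\|d\tau$, which vanishes as $\ell\to\infty$ at fixed $L$. By lower semicontinuity and Fatou's lemma, for almost all $\tau_1<\tau_2$,
\beq
\int_{\tau_1}^{\tau_2}\left(\|\partial_y(\chi\phi)\|_L^2+\omega^2\|y\chi\phi\|_L^2\right)d\tau
\le\pi L\left(\|\phi(\tau_1)\|^2+\|\phi(\tau_2)\|^2\right)+2c\int_0^1\|\phi\|^2d\tau ,
\eeq
where the norms on the right are taken over $y>R_0$.

This is where the boundary conditions enter. We send $\tau_1\to0$ and $\tau_2\to1$ along the sequences provided by (\ref{hyp}), which removes the term proportional to $L$. What remains on the right is finite and independent of $L$. Letting $L\to\infty$, we obtain (\ref{bound}) by monotone convergence.

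\subsection{Vanishing of the wave function at large expansion rates}

In the region $y>2R$ we define the densities
\beq
n=\int|\phi|^2dq,\qquad g=\int|\partial_y\phi|^2dq,\qquad j={\rm Im}\int\phi^*\partial_y\phi\,dq .
\eeq
For a smooth solution of (\ref{Sch}), they obey the momentum balance equation
\beq
\partial_\tau j+\partial_y\left(2g-\tfrac12\partial_y^2n\right)=-(\partial_yW)\,n+\tfrac23y^{-5/3}\int\phi^*M\phi\,dq .
\eeq
For $\phi_\ell$ there is an extra term, ${\rm Re}\int(2\Delta_\ell^*\partial_y\phi_\ell-\partial_y(\phi_\ell^*\Delta_\ell))\,dq$. By (\ref{approx}) and (\ref{bound}) it tends to zero as a distribution. Dropping the nonnegative matter term, using (\ref{force}) and passing to the limit, we find
\beq
\partial_\tau j+\partial_y\left(2g-\tfrac12\partial_y^2n\right)\ge\omega^2yn .
\label{balance}
\eeq

We now integrate over $\tau$ with the weight $\theta(\epsilon\ln[\tau/(1-\tau)])$, taking $\theta\ge0$. The derivative of this weight is bounded by ${\rm const}\cdot\epsilon\,\omega$. Moreover, $\omega|j|$ is integrable by (\ref{bound}) and the Schwarz inequality. So the first term of (\ref{balance}) disappears as $\epsilon\to0$, and we are left with
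\beq
(4\bar g-\bar n'')'\ge2G ,
\eeq
where primes denote derivatives with respect to $y$, and
\beq
\bar n=\int_0^1n\,d\tau,\qquad \bar g=\int_0^1g\,d\tau,\qquad G=y\int_0^1\omega^2n\,d\tau\ge\frac\beta m\,y\bar n .
\eeq

All three functions are integrable on $(2R,\infty)$, by (\ref{bound}). The distribution
\beq
Z=\bar n''-4\bar g-2\int_y^\infty G\,dy'
\eeq
has $Z'\le0$, so it is a nonincreasing function. Its integral against a fixed test function tends to zero when that function is translated to infinity. Hence $Z\ge0$, and
\beq
\bar n''\ge4\bar g+\frac{2\beta}{m}\,y\int_y^\infty\bar n\,dy' .
\label{key}
\eeq
In particular, $\bar n''$ is locally integrable and $\bar n$ is convex. Since $\bar n$ is also integrable, $\bar n'\to0$ at infinity.

The two terms on the right of (\ref{key}) make incompatible demands. The first says that $\bar n$ falls off no faster than exponentially, and the second that it falls off faster than any exponential.

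Indeed, suppose that $\bar n(y_0)>0$ for some $y_0>2R$, and let $\lambda=-\bar n'(y_0)/\bar n(y_0)$. The Schwarz inequality gives $\bar n'^2\le4\bar n\bar g$, so (\ref{key}) implies $\bar n\bar n''\ge\bar n'^2$. Thus $\ln\bar n$ is convex wherever $\bar n>0$. It lies above its tangent at $y_0$, so $\bar n$ does not vanish at any $y>y_0$, and
\beq
-\bar n'/\bar n\le\lambda \qquad (y\ge y_0).
\label{slope}
\eeq
Integrability of $\bar n$ requires $\lambda>0$, and (\ref{slope}) gives $\int_y^\infty\bar n\,dy'\ge\bar n(y)/\lambda$. Using this twice, together with the second term of (\ref{key}), we obtain
\beq
\bar n''\ge\frac{2\beta}{m\lambda}\,y\bar n,\qquad
-\bar n'(y)=\int_y^\infty\bar n''dy'\ge\frac{2\beta}{m\lambda^2}\,y\,\bar n(y).
\eeq
This contradicts (\ref{slope}) for $y>m\lambda^3/2\beta$. We conclude that $\phi=0$ for $y>2R$. In the original variables,
\beq
\psi=0\quad{\rm for}\quad H>(2R/\kappa)^{2/3}(1+a^{-3})^{2/3}.
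\label{zero}
\eeq

\subsection{Continuation to all expansion rates}

The last step uses Holmgren's theorem (Ref.~\cite{Hormander1}, Theorem 8.6.5). It states that if a distribution solves a linear equation with real analytic coefficients, and vanishes on one side of a non-characteristic $C^1$ surface, then it vanishes in a neighborhood of that surface. The principal symbol of Eq.~(\ref{WDW}) is
\beq
\frac{p_H^2}{4mV}+\frac12\sum_jA_jp_j^2 ,
\eeq
so any surface whose normal has $p_H\ne0$ is non-characteristic. This remains true at $H=0$.

Suppose that the support of $\psi$ contains a point $(a_0,H_0,q_0)$, and let $\Sigma$ be the part of the support with $|a-a_0|\le a_0/2$. By (\ref{zero}), $H$ is bounded above on $\Sigma$. Consider the function
\beq
\Phi=H-\Gamma(a-a_0)^2-|q-q_0|^2 ,
\eeq
with $\Gamma$ so large that $\Phi<H_0$ on the edges $|a-a_0|=a_0/2$ of $\Sigma$. The subset of $\Sigma$ where $\Phi\ge H_0$ is compact and nonempty, so $\Phi$ attains its maximum on $\Sigma$ at a point away from the edges. Near that point $\psi$ vanishes on one side of the level surface of $\Phi$. This surface is non-characteristic, since $\partial_H\Phi=1$. By Holmgren's theorem the point is not in the support, which is a contradiction. Hence $\psi\equiv0$, and Theorem 1 is proved.

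\section{Time-dependent states}

One might still hope for an eternal universe described by a wave packet, rather than by a stationary state. To discuss this we need a clock. We use pressureless dust, whose mass is conjugate to the proper time $t$, and we take $d=0$ for simplicity. The WDW equation becomes
\beq
i\partial_t\Psi={\cal H}\Psi ,
\eeq
with ${\cal H}$ from (\ref{H}) and with the probability measure $|\Psi|^2\,dH\,da/a$.

On smooth functions of compact support, ${\cal H}$ is symmetric and commutes with the conjugation $\Psi(a,H)\to\Psi^*(a,-H)$. It therefore has self-adjoint extensions (Ref.~\cite{RS}, Theorem X.3). These correspond to different ways of reflecting the universe from the singularities, and our conclusion will not depend on the choice. The operator for $\dot H$ is $p_H/2mV$.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\alpha$, $\beta$ and $\rho$ be as in Theorem 1. Let $\Psi(t)$ evolve under any self-adjoint extension of ${\cal H}$, from a normalized state in its domain. If $\langle|H|\rangle$ and $\langle\dot H^2\rangle$ are bounded for $t\ge0$, then for any $0<a_1<a_2<\infty$}
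\beq
\lim_{t\to\infty}\frac1t\int_0^t{\rm Prob}_{t'}(a_1<a<a_2)\,dt'=0 .
\label{decay}
\eeq
\medskip

In other words, either the mean expansion rate or the mean square of its derivative is unbounded in time, or the universe leaves every finite range of sizes.

To prove this, we first note that the projection of $\Psi(0)$ on the eigenspace with eigenvalue $E$ is
\beq
\psi_E=\lim_{t\to\infty}\frac1t\int_0^te^{iEt'}\Psi(t')\,dt' ,
\eeq
where the limit exists in norm. The functions with a given bound on $\||H|^{1/2}\Psi\|$ form a closed convex set, so $\psi_E$ satisfies (\ref{meanH}). It also solves Eq.~(\ref{WDW}) with $\rho$ replaced by $\rho-E/V$, which still obeys (\ref{rho}). By Theorem 1, $\psi_E=0$ for every $E$. The spectral measure of $\Psi(0)$ thus has no atoms. By Wiener's theorem (Ref.~\cite{RS}, Theorem XI.114), the time average of $|\langle v,\Psi(t)\rangle|^2$ then vanishes for any fixed vector $v$.

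Next we show that the restrictions of the $\Psi(t)$ to the strip $a_1<a<a_2$ form a precompact set in $L^2$. In the strip, $\|\partial_H\Psi\|$ is bounded, because $\langle\dot H^2\rangle$ is. The probability of $|H|>1/\epsilon$ is $O(\epsilon)$, by the bound on $\langle|H|\rangle$. The probability of $|H|<\epsilon$ is at most $2\epsilon\|\Psi\|\|\partial_H\Psi\|$, which is also $O(\epsilon)$. In the two remaining rectangles we can solve (\ref{H}) for $\partial_a\Psi$. Since $\|{\cal H}\Psi(t)\|$ is constant, $\partial_a\Psi$ is bounded in $L^2$ with values in the Sobolev space $W^{-1,2}$ of functions of $H$, while $\Psi$ is bounded in $L^2$ with values in $W^{1,2}$. By the Aubin-Lions lemma \cite{Simon}, these two bounds imply precompactness in $L^2$ on each rectangle, and hence on the strip.

It follows that the restrictions can be approximated, uniformly in $t$ and to any accuracy, by their projections on a finite number of fixed vectors. The squared norm of each projection has zero time average, and this gives (\ref{decay}).

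\section{Summary and discussion}

We have studied oscillating universes using the WDW equation with both trace anomaly terms included. Ref.~\cite{MV} concluded that vacuum corrections do not {\it generally} stabilize such universes, but that specially tuned states may be stable. For $\alpha,\beta>0$ we have removed this exception. No nonzero solution has vanishing flux at both $a=0$ and $a=\infty$, whatever the Casimir energy, the spatial curvature or the state of the radiation. Massive field modes are included with their full back-reaction, and without the Gaussian and WKB approximations used for Einstein gravity in Ref.~\cite{DV}. With a dust clock, no choice of self-adjoint boundary conditions gives a state that remains bounded in size and curvature.

The reason for the difference can be seen from Eq.~(\ref{W}). In the one-dimensional model, stability is a single condition on $\psi$, and one adjustable parameter is enough to meet it. With the anomaly, the expansion rate is an independent coordinate, and the potential $-\beta H^4$ is unbounded below at every value of $a$. The wave function would have to avoid leaking in this direction for all $a$ at once, and only $\psi=0$ does so.

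The result has several limitations. It does not cover the tuned value $\alpha=0$, where the Hamiltonian is a multivalued function of the momentum and its quantization is ambiguous, or the tachyonic case $\alpha<0$. It does not contradict the solutions found in Ref.~\cite{MV} for $\alpha=\beta=0$; it shows that they have no counterpart for any positive values of these coefficients. We have not calculated the decay rate, and the lifetime may be extremely long. Finally, we have worked in minisuperspace and have used Eq.~(\ref{WDW}) at all values of $H$, just as earlier work used the WDW equation at all values of $a$. Planck-scale physics could modify the equation and reflect the runaway branch. Stationary states might then exist, but they would owe their existence to that physics, which tuning the matter content was meant to make unnecessary.

\end{document}
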